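\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\der}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Measurable conductivities in $p$-Calder\'on's problem]
{Measurable conductivities cannot imitate smooth ones in $p$-Calder\'on's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Calder\'on's problem for the equation
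\[
\dive\bigl(\sigma\abs{\nabla u}^{p-2}\nabla u\bigr)=0
\]
with $2<p<\infty$ in dimensions three and higher, when the unknown conductivity is only measurable and bounded between positive constants.

We prove that if such a conductivity has the same Dirichlet to Neumann map as a smooth conductivity, then the two agree almost everywhere. No smallness, ordering or boundary regularity is needed. The earlier global uniqueness theorem requires both conductivities to be smooth. The proof uses Wolff solutions to concentrate energy in thin tubes. By a monotonicity inequality the tubes act as perfectly conducting inclusions in both media, and this lets us match the points of one medium with those of the other.
\end{abstract}

\maketitle

\section{Calder\'on's problem}

Calder\'on~\cite{Calderon} asked whether voltages and currents measured on the surface of a body reveal the conductivity inside it. A real body may contain grains, layers and inclusions of any shape, so one would like to assume nothing about the continuity of the unknown. For the linear equation the situation is as follows:
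\begin{itemize}
\item In the plane, bounded measurable conductivities are determined~\cite{AP}.
\item In higher dimensions, smooth~\cite{SU} and Lipschitz~\cite{CR} conductivities are determined within their own class.
\item In three dimensions, a recent preprint~\cite{OAI} constructs two different bounded measurable conductivities with the same measurements.
\end{itemize}
Our question lies between the last two items: can a rough conductivity produce the measurements of a smooth one? We answer it for materials in which the current grows like a superlinear power of the electric field.

The following conventions are in force everywhere:
\begin{itemize}
\item The dimension is $d\geq3$ and the exponent is $2<p<\infty$.
\item A \emph{conductivity} is a measurable function bounded from above and below by positive constants.
\item We write $a(\xi)=\abs{\xi}^{p-2}\xi$, $x'=(x_2,\dots,x_d)$ and $x''=(x_3,\dots,x_d)$.
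\end{itemize}

\section{$p$-conductivity equation}

By a \emph{solution} we mean a continuous weak solution of $\dive(\sigma a(\nabla u))=0$. Solutions obey the comparison principle. Under an exterior cone condition the Dirichlet problem with continuous data is solvable, and the modulus of continuity is controlled up to the boundary~\cite{HKM}. If $\sigma$ is smooth, then solutions satisfy interior $C^{1,\alpha}$ estimates~\cite{Tolksdorf} and are smooth away from their critical points. In that case uniform convergence of solutions implies locally uniform convergence of their gradients. Since $p>2$, we have
\begin{equation}\label{eq:convex}
\begin{gathered}
\abs{\xi+\eta}^p\geq\abs{\xi}^p+p\,a(\xi)\cdot\eta+c\abs{\eta}^p,\\
(a(\xi+\eta)-a(\xi))\cdot\eta\geq c\abs{\eta}^p .
\end{gathered}
\end{equation}

\subsection{Solutions of Wolff}

Let $w$ solve
\[
w''+\frac{(2p-3)(w')^2+(p-1)w^2}{(p-1)(w')^2+w^2}\,w=0,\qquad w(0)=1,\quad w'(0)=0.
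\]
Then $w$ is periodic, with least period $T$, the vector $(w,w')$ never vanishes, and
\[
W(z)=e^{z_1}w(z_2)
\]
is $p$-harmonic in $\R^d$; see Wolff~\cite{Wolff} and Salo and Zhong~\cite{SZ}. Write $(w,w')=\varrho(\cos\varphi,\sin\varphi)$ and $q=1+(p-2)\sin^2\varphi$. The equation for $w$ becomes
\begin{equation}\label{eq:polar}
\varrho'/\varrho=-(p-2)\cos\varphi\sin\varphi/q,\qquad \varphi'=-(p-1)/q.
\end{equation}
We use the coordinates $X_1=z_1+\log\varrho(z_2)$ and $X_2=-T\varphi(z_2)/2\pi$, which up to scaling also appear in~\cite{QXZZ}. Both differences $X_i-z_i$ are periodic functions of~$z_2$.

\begin{lemma}\label{lemma:lin}
Let $L=\dive(Da(\nabla W)\nabla\,\cdot\,)$ and $\kappa=(p-1)\abs{\nabla W}^{p-2}/q$. Then $LX_2=0$, $Lz_i=0$ for $i\geq3$, and
\[
L\,F(X_1)=\kappa\bigl(F''(X_1)+(p-2)F'(X_1)\bigr)
\]
for every smooth $F$.
\end{lemma}

\begin{proof}
Let $A=Da(\nabla W)$. By~\eqref{eq:polar},
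\[
A\nabla X_1=\kappa e_1,\qquad
A\nabla\varphi=(p-1)\abs{\nabla W}^{p-2}\bigl((\varrho'/\varrho)e_1-e_2\bigr),
\]
and $Ae_i=\abs{\nabla W}^{p-2}e_i$ for $i\geq3$. Take divergences and use $\abs{\nabla W}=e^{z_1}\varrho(z_2)$.
\end{proof}

Qiu, Xu, Zhao and Zhou constructed solutions of Wolff type for smooth conductivities.

\begin{theorem}[{\cite[proposition 2.1 and its proof]{QXZZ}}]\label{thm:wolff}
Suppose $\sigma\in C^\infty(\R^d)$ is positive and $B$ is a ball. There are real functions $b,\theta\in C^\infty(\ol B)$ and, for all large $\tau$, solutions $u_\tau$ in $B$ such that, uniformly in $B$,
\begin{align*}
e^{-\tau x_1}u_\tau&=e^{b}\,w(\tau x_2+\theta)+O(\tau^{-1}),\\
\tau^{-1}e^{-\tau x_1}\nabla u_\tau&=e^{b}\,(w,w',0,\dots,0)(\tau x_2+\theta)+O(\tau^{-1}).
\end{align*}
\end{theorem}

Their proposition asserts that a solution without critical points exists. The two estimates are their lemma~2.2 combined with their bound for the correction term, with $h=1/\tau$. We write
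\[
z_\tau(x)=(\tau x_1+b(x),\ \tau x_2+\theta(x),\ \tau x'').
\]
Since $\nabla W\neq0$, Schauder estimates show that the function
\begin{equation}\label{eq:blowup}
\zeta\mapsto e^{-\tau x_1}\bigl(u_\tau(x+\zeta/\tau)-W(z_\tau(x)+\zeta)\bigr)
\end{equation}
tends to zero in $C^2_{\mathrm{loc}}$, uniformly for $x$ in compact subsets of $B$.

\subsection{Dirichlet to Neumann map}

Let $\Omega\subset\R^d$ be open and bounded. For $f,g\in W^{1,p}(\Omega)$ we define
\[
\langle\Lambda_\sigma f,g\rangle=\int_\Omega\sigma a(\nabla u_f)\cdot\nabla g\der x,
\]
where $u_f$ minimises $\int_\Omega\sigma\abs{\nabla u}^p$ in $f+W^{1,p}_0(\Omega)$. The least energy is $\langle\Lambda_\sigma f,f\rangle$, and its derivative in the direction $g$ is $p\langle\Lambda_\sigma f,g\rangle$. Thus the map and the least energy determine each other.

\section{$p$-Calder\'on's problem}

Salo and Zhong~\cite{SZ} introduced the problem and recovered the boundary values of the conductivity. Brander, Kar and Salo~\cite{BKS} found the convex hull of an inclusion by combining Ikehata's enclosure method~\cite{Ikehata} with Wolff solutions and a monotonicity inequality. Brander, Ilmavirta and Kar~\cite{BIK} treated perfectly conducting and insulating inclusions. These works are surveyed in Brander's thesis~\cite{Brander}. Brander, Harrach, Kar and Salo~\cite{BHKS} allow measurable perturbations of a constant, provided that they have one sign. Guo, Kar and Salo~\cite{GKS} also need an ordering.

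Without an ordering, C\^arstea and Feizmohammadi~\cite{CF} proved uniqueness for smooth conductivities in the plane. Lin and Lin~\cite{LL} proved local rigidity results in higher dimensions. The strongest result we know for $d\geq3$ is due to Qiu, Xu, Zhao and Zhou~\cite{QXZZ}, who report that a preprint of Colbrook states it as well: for $p\neq2$, two smooth conductivities with the same map are equal. The proofs in~\cite{CF,LL,QXZZ} linearise the equation and use the regularity of both conductivities.

For $p>2$ we remove every regularity assumption from one of the two.

\begin{theorem}\label{thm:main}
Suppose $\Omega\subset\R^d$, $d\geq3$, is open and bounded, and $2<p<\infty$. Suppose $\sigma_1$ is smooth and positive in a neighbourhood of $\ol\Omega$, and $\sigma_2$ is measurable in $\Omega$ and bounded from above and below by positive constants. If $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$, then $\sigma_1=\sigma_2$ almost everywhere in $\Omega$.
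\end{theorem}

In particular, no inclusion of finite contrast in a smooth background is invisible, even if the contrast changes sign in every open subset of the inclusion.

The starting point is the idea behind the enclosure method in~\cite{BKS,Brander}. One takes a solution whose energy is huge on one side of a surface and negligible on the other, and inserts it in a monotonicity inequality. There the region of high energy is used to look for an inclusion. Here it is used to make one: for $p>2$ it behaves like a perfect conductor towards a second, smaller boundary value.

In section~\ref{sec:runge} we pass from half-spaces to tubes. In section~\ref{sec:wires} we transfer families of conducting tubes from the smooth medium to the rough one. In section~\ref{sec:interior} we build a map between the two media and prove that it is the identity. The equation with conductivity $\sigma_2$ is never linearised.

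\section{Approximating solutions}\label{sec:runge}

In this section $\sigma\in C^\infty(\R^d)$ is positive. We need the following theorem of Runge type as a tool, and we know no reference for it.

\begin{theorem}\label{thm:runge}
Suppose $F\subset\R^d$ is compact and has connected complement, and $g$ is a solution near $F$. Let $A$ be a closed ball with $F$ in its interior. Then there are solutions near $A$ which converge to $g$ uniformly on $F$, together with their gradients.
\end{theorem}

We first cross a half-space. The point is that a large Wolff solution carries bounded perturbations along the $x_1$ direction. The proof uses perturbed test functions in the manner of Evans~\cite{Evans}.

\begin{lemma}\label{lemma:half}
Suppose $A\subset\R^d$ is compact and $g$ is a solution near $A\cap\{x_1\leq0\}$. Then $g$ is a uniform limit on $A\cap\{x_1\leq0\}$ of solutions defined near $A$.
\end{lemma}

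\begin{proof}
Let $D\supset A$ be the interior of a finite union of cubes. If $D$ is close enough to $A$, then $g$ is a solution near $\ol D\cap\{x_1\leq t\}$ for some $t>0$. After a translation, $g$ is a solution near $\ol D\cap\{x_1\leq0\}$ and we must approximate it on $\ol D\cap\{x_1\leq-t\}$.

Extend $g(0,x')$ from $\ol D\cap\{x_1=0\}$ to a function $g_0\in C_c(\R^{d-1})$. On $\ol D$ let $G=g$ where $x_1\leq0$ and $G=g_0(x')$ where $x_1\geq0$. Let $m$ be a bound for $\abs{G}$ and $\abs{g_0}$. Take $u_\tau$ from theorem~\ref{thm:wolff} in a ball containing $\ol D$, and let $u_\tau+v_\tau$ be the solution in $D$ with boundary values $u_\tau+G$. By comparison, $\abs{v_\tau}\leq m$. We prove upper bounds for $v_\tau$. The lower bounds follow by reversing all signs.

\emph{Step 1. For every $\eps>0$ there is $M$ such that $v_\tau\leq g_0+\eps$ in $\ol D\cap\{x_1\geq M/\tau\}$ for large $\tau$.}

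Choose a smooth $\gamma$ with $g_0+\eps\leq\gamma\leq g_0+2\eps$. Let $R=1+\sup_D\abs{x_1}$, $\mu=(p-2)/2$ and $X_i^\tau=X_i\circ z_\tau=\tau x_i+O(1)$. Define
\[
\phi=\gamma(X_2^\tau/\tau,x'')+\eps(R-X_1^\tau/\tau)+e_\tau,\qquad
e_\tau=Ke^{-\mu(X_1^\tau-M_0)}.
\]
We fix $K$, independently of $M_0$, so that $e_\tau\geq2m$ on $\{x_1=M_0/\tau\}$. Then for large $\tau$ we have $v_\tau\leq\phi$ on the boundary of $D_\tau=D\cap\{x_1>M_0/\tau\}$. Also $e_\tau\leq CK$ in $D_\tau$.

Fix $x\in D_\tau$ and use the variable $\zeta$ of~\eqref{eq:blowup}. In this variable the equation is the $p$-Laplace equation plus a first order term with coefficient $O(\tau^{-1})$. The first and second derivatives of $\phi$ agree, up to $o(\tau^{-1}+e_\tau)$, with those of
\[
\tau^{-1}\bigl(c_2X_2+c''\cdot z''-\eps X_1\bigr)+Ke^{-\mu(X_1-M_0)}
\]
at $z=z_\tau(x)$, where $(c_2,c'')=\nabla\gamma(x')$. The gradient of $u_\tau$ in $\zeta$ has size $e^{\tau x_1}\geq e^{M_0}$. Since $u_\tau$ is a solution, Taylor's formula, \eqref{eq:blowup} and lemma~\ref{lemma:lin} give, for large $M_0$,
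\[
\frac{\dive\bigl(\sigma a(\nabla u_\tau+\nabla\phi)\bigr)}{\tau^{p}\,\sigma\,\kappa(z)}
=-\frac{(p-2)\eps}{\tau}-\mu^2e_\tau+o(\tau^{-1}+e_\tau)+O\bigl(e^{-M_0}e_\tau^2\bigr).
\]
The errors are uniform in $x$, and the last constant does not depend on $M_0$. The right hand side is negative if we take first $M_0$ and then $\tau$ large. So $u_\tau+\phi$ is a supersolution, and $v_\tau\leq\phi\leq g_0+(3+2R)\eps+e_\tau$ in $D_\tau$. This proves step~1.

\emph{Step 2. For all $\eps>0$ and $M>0$ we have $v_\tau\leq g_0+2\eps$ in $\ol D\cap\{x_1=-M/\tau\}$ for large $\tau$.}

Call a sequence of points $y_\tau$, $\tau\to\infty$, \emph{centred} if its distance from $D$ tends to zero, the first coordinate of $z_\tau(y_\tau)$ tends to zero, and the second tends to zero modulo $T$. Then $u_\tau(y_\tau+\zeta/\tau)\to W(\zeta)$ locally uniformly. Define
\[
V(\zeta)=\sup\ \limsup_{\tau\to\infty}\ \max\bigl\{v_\tau(y_\tau+\zeta_\tau/\tau)-g_0(y_\tau'),\ \eps\bigr\}.
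\]
The supremum is over centred sequences and over $\zeta_\tau\to\zeta$. The maximum is read as $\eps$ at points outside $D$.

The function $V$ is bounded and upper semicontinuous. Shifting the centres shows that it is $T$-periodic in $\zeta_2$ and independent of $\zeta''$. By step~1 it equals $\eps$ for large $\zeta_1$.

At points of $\partial D$ within distance $O(\tau^{-1})$ of $y_\tau$ we have $v_\tau-g_0(y_\tau')\to0$. Hence the sum of $u_\tau$ and the maximum above is a continuous subsolution, also across $\partial D$. By stability of viscosity subsolutions~\cite[section 6]{CIL}, $W+V$ is a viscosity subsolution of the $p$-Laplace equation. It is therefore $p$-subharmonic~\cite{JLM}. Being locally bounded, it is a weak subsolution and equals its essential upper limit at every point~\cite[chapter 7]{HKM}.

Let $\eta(\zeta_1)$ be a cutoff function with $\eta=1$ for $\zeta_1\geq-l$, $\eta=0$ for $\zeta_1\leq-2l$ and $\abs{\eta'}\leq1/l$. Test the inequality for $W+V$ and the equation for $W$ with $\eta^p(V-\eps)$ over the period strip $\R\times[0,T]$, and subtract. By~\eqref{eq:convex},
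\[
\int\eta^p\abs{\nabla V}^p\leq\frac Cl\int_{-2l<\zeta_1<-l}\eta^{p-1}\bigl(\abs{\nabla V}^{p-1}+\abs{\nabla W}^{p-1}\bigr).
\]
Young's inequality gives $\int\eta^p\abs{\nabla V}^p\leq Cl^{1-p}+Ce^{-(p-1)l}$. Letting $l\to\infty$ we get $V\equiv\eps$. Every sequence in $\ol D\cap\{x_1=-M/\tau\}$ is within distance $O(\tau^{-1})$ of a centred sequence, so step~2 follows.

\emph{Step 3.} In $\ol D\cap\{x_1\leq-M/\tau\}$ we have $\abs{u_\tau}\leq Ce^{-M}$. By step~2 and its counterpart from below, $\abs{u_\tau+v_\tau-g}\leq Ce^{-M}+o(1)$ on the boundary of this set. By comparison the same holds inside. Since $M$ is arbitrary, the lemma follows.
\end{proof}

We now replace half-spaces by balls, as is done for the linear equation in~\cite{IINSU}, and push the singularities away as in the classical proof of Runge's theorem.

\begin{proof}[Proof of theorem~\ref{thm:runge}]
Suppose $A'$ is compact and $B$ is an open ball with a boundary point $y\notin A'$. The inversion $\iota(x)=y+(x-y)/\abs{x-y}^2$ maps $B$ onto a half-space. It takes solutions to solutions for the conductivity $\sigma(\iota(x))\abs{x-y}^{2(p-d)}$, which is smooth and positive near $\iota(A')$. By lemma~\ref{lemma:half}, every solution near $A'\setminus B$ is a uniform limit on $A'\setminus B$ of solutions near $A'$.

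Let $g$ be a solution in the open set $O\supset F$. Every point of $A\setminus O$ can be reached from outside $A$ by a path that avoids $F$. Cover such paths by chains of overlapping balls. By compactness we obtain open balls $B_1,\dots,B_N$ which cover $A\setminus O$, have closures disjoint from $F$, and have the following property: $\partial B_k$ contains a point outside
\[
A_{k-1}=A\setminus(B_1\cup\dots\cup B_{k-1}).
\]
The function $g$ is a solution near $A_N$. Apply the previous paragraph with $A'=A_{k-1}$ and $B=B_k$ for $k=N,\dots,1$. This gives solutions near $A$ that converge to $g$ uniformly on $A_N$. As $A_N$ is a neighbourhood of $F$, the gradients converge on $F$.
\end{proof}

\section{Creating inclusions}\label{sec:wires}

From now on the assumptions of theorem~\ref{thm:main} hold. Extend $\sigma_1$ to a smooth positive function on $\R^d$, set $\sigma_2=\sigma_1$ outside $\Omega$, and fix an open cube $Q\supset\ol\Omega$. Integrals, norms and boundary values refer to $Q$ unless another set is indicated. Let
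\[
I_j(v)=\int\sigma_j\abs{\nabla v}^p,
\]
and let $u_f^j$ minimise $I_j$ in $f+W_0^{1,p}(Q)$. Replacing $u^1_f$ inside $\Omega$ by the minimiser for $\sigma_2$ with the same boundary values does not change its energy. The same is true with the indices exchanged. Hence
\[
E(f):=I_1(u_f^1)=I_2(u_f^2)\qquad\text{for all }f\in W^{1,p}(Q),
\]
and the Dirichlet to Neumann maps agree on $Q$ as well.

\subsection{Monotonicity inequality}

Our indicator function is the second difference
\[
\Gamma(f,g)=\tfrac12\bigl(E(f+g)+E(f-g)\bigr)-E(f).
\]
It is the same for both media. We also write
\[
N_j(f;v)=\int\abs{\nabla u_f^j}^{p-2}\abs{\nabla v}^2 .
\]
The next lemma compares $\Gamma(f,g)$ with the energy of $g$ in a medium that is stiffened where $\nabla u^j_f$ is large. Part~(3) is a quantitative form of Lamperti's observation~\cite{Lamperti} that equality in Clarkson's inequality forces disjoint supports.

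\begin{lemma}\label{lemma:mono}
Let $j\in\{1,2\}$ and $f,g\in W^{1,p}(Q)$.
\begin{enumerate}
\item For all $\eps>0$ and $v\in g+W_0^{1,p}$ we have
\[
\Gamma(f,g)\leq(1+\eps)I_j(v)+C_\eps N_j(f;v).
\]
\item There is $v\in g+W_0^{1,p}$ with $I_j(v)\leq\Gamma(f,g)$ and $N_j(f;v)\leq C\Gamma(f,g)$.
\item We have $\abs{\nabla u_f^j}\leq\abs{\nabla u^j_{f+g}}+r$, where $\norm{r}_p^p\leq C(\Gamma(f,g)-E(g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $j$. Let $P(\xi,\eta)=\frac12(\abs{\xi+\eta}^p+\abs{\xi-\eta}^p)$. Then
\[
P(\xi,\eta)-\abs{\xi}^p\leq(1+\eps)\abs{\eta}^p+C_\eps\abs{\xi}^{p-2}\abs{\eta}^2 .
\]
This is clear when $\abs{\xi}/\abs{\eta}$ is small, and otherwise it is Taylor's formula. Testing with $u_f\pm v$ proves~(1).

Let $s\leq t$ be the numbers $\abs{\xi}$ and $\abs{\eta}$ in increasing order. By convexity,
\[
P(\xi,\eta)\geq(s^2+t^2)^{p/2}\geq s^p+t^p+(p/2-1)s^2t^{p-2}.
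\]
Put $\bar u=(u_{f+g}+u_{f-g})/2$ and $v=(u_{f+g}-u_{f-g})/2$. These have boundary values $f$ and $g$. Take $\xi=\nabla\bar u$ and $\eta=\nabla v$, and use~\eqref{eq:convex} to bound $I(\bar u)-E(f)$ from below. We get
\[
\Gamma(f,g)\geq I(v)+c\norm{\nabla\bar u-\nabla u_f}_p^p+c\int s^2t^{p-2}.
\]
Since $\abs{\xi}^{p-2}\abs{\eta}^2\leq s^2t^{p-2}+\abs{\eta}^p$, H\"older's inequality gives~(2). For~(3), note that $I(v)\geq E(g)$ and $\abs{\xi}\leq\abs{\xi+\eta}+s$, and take $r=s+\abs{\nabla\bar u-\nabla u_f}$.
\end{proof}

\subsection{Wires}

A \emph{fibration} is a map $Y=(\psi,x'')\colon\R^d\to\R^{d-1}$, where $\psi\in C^1(\R^d)$ has bounded gradient and $\inf\partial_1\psi>0$. We also allow the coordinates of $\R^d$ to be permuted. The map $(Y,x_2)$ is a bi-Lipschitz change of variables. Each fibre of $Y$ is a graph over the $x_2$ axis and lies in a plane where $x''$ is constant.

For $n\geq10$, $c\in n^{-d}\Z^{d-1}$ and $k=1,2,3,4$, define the tubes
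\[
K_c(k)=\ol Q\cap Y^{-1}\bigl(c+kn^{-d-1}[-1,1]^{d-1}\bigr).
\]
For each $n$ they are disjoint for different $c$, and finitely many are non-empty. Their total volume is $O(n^{1-d})$.

\begin{lemma}\label{lemma:atoms}
For each $Y$ and $n$ there are Lipschitz functions $f_c$ on $\ol Q$ such that $f_c=0$ outside $K_c(3)$, $\abs{\nabla f_c}^{p-2}\geq n^d$ in $K_c(1)$, and
\[
\sum_c\norm{\dive(\sigma_1a(\nabla f_c))}_{W^{-1,p'}(Q)}\leq2^{-n}.
\]
\end{lemma}

\begin{proof}
Let $F'$ be the set of points of $\ol Q$ at which $\abs{Y-c}_\infty\geq2n^{-d-1}$. The compact set $K_c(1)\cup F'$ has connected complement, since any point of the complement can leave $\ol Q$ along its fibre. Theorem~\ref{thm:wolff} gives a solution without critical points near $\ol Q$. Use theorem~\ref{thm:runge} to find a solution $u$ near $\ol Q$ which approximates a large multiple of it on $K_c(1)$, and approximates zero on $F'$.

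Let $f_c=\chi u$, where $\chi$ is a fixed Lipschitz function equal to one on $K_c(2)$ and to zero outside $K_c(3)$. Then $a(\nabla f_c)-a(\nabla u)$ vanishes outside $F'$ and is as small as we wish on $F'$.
\end{proof}

We fix these functions once for each fibration. For a cube $J$ we denote its concentric dilate by $kJ$.

\begin{definition}
A \emph{wiring} is either
\begin{itemize}
\item a pair $(Y,J)$, where $Y$ is a fibration and $J$ is an open cube in $\R^{d-1}$ or all of $\R^{d-1}$, or
\item two such pairs $(Y,J)$ and $(Y',J')$ with $\ol Q\cap Y^{-1}(2\ol J)\cap (Y')^{-1}(2\ol{J'})=\emptyset$.
\end{itemize}
The \emph{region} of a pair is $Q\cap Y^{-1}(J)$ and its \emph{tubes} at stage $n$ are the $K_c(3)$ with $c\in J$. For two pairs we take unions. We write $f_n$ for the sum of the functions $f_c$ over the tubes at stage~$n$.
\end{definition}

For large $n$ the tubes of a wiring are disjoint. Let $f$ be the sum of the $f_c$ over any subfamily of them. Then $\dive(\sigma_1a(\nabla f))$ has norm at most $2^{1-n}$ in $W^{-1,p'}$. Testing with $f-u_f^1$ and using~\eqref{eq:convex} gives
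\begin{equation}\label{eq:almost}
\norm{\nabla f-\nabla u^1_f}_p^{p-1}\leq C2^{-n},\qquad I_1(f)-E(f)\leq C2^{-n}.
\end{equation}

\begin{definition}
A \emph{datum} for a wiring is a sequence $g_n\to g$ in $W^{1,p}(Q)$ with two properties:
\begin{itemize}
\item For large $n$, $\nabla g_n=0$ almost everywhere in the tubes at stage $n$.
\item The limit $g$ minimises $I_1$ among those functions in $g+W_0^{1,p}$ that equal $g$ in the region of the wiring.
\end{itemize}
A sequence $v_n\in g_n+W^{1,p}_0$ is \emph{admissible} if it is bounded in $W^{1,p}$ and $N_2(f_n;v_n)\to0$. It is \emph{optimal} if in addition $I_2(v_n)\to I_1(g)$.
\end{definition}

The second property of a datum holds if $\nabla g=0$ outside the region. It also holds if $g=u_g^1$.

The next lemma transfers the wiring to the second medium. It uses the familiar fact that thin wires of small volume can still fix the potential~\cite{CM}. We write $\wedge$ and $\vee$ for minimum and maximum.

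\begin{lemma}\label{lemma:opt}
Suppose $g_n\to g$ is a datum for a wiring.
\begin{enumerate}
\item Every admissible sequence satisfies $\liminf I_2(v_n)\geq I_1(g)$.
\item An optimal sequence exists. The difference of any two tends to zero in $W^{1,p}$.
\item Suppose $g_n'$, $g_n\wedge g_n'$ and $g_n\vee g_n'$ are also data, and $v_n,v_n'$ are optimal for $g_n,g_n'$. Then $v_n\wedge v_n'$ and $v_n\vee v_n'$ are optimal for $g_n\wedge g_n'$ and $g_n\vee g_n'$. In particular, if $g_n\leq g_n'$, then $(v_n-v_n')^+\to0$.
\item Suppose $g_n$ is also a datum for a second wiring, whose tubes are among those of the first. Then a sequence that is optimal for the first wiring is optimal for the second.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Part~(1) of lemma~\ref{lemma:mono} in the second medium gives $\Gamma(f_n,g_n)\leq I_2(v_n)+o(1)$. Part~(2) in the first medium then gives $\hat v_n\in g_n+W_0^{1,p}$ with
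\[
I_1(\hat v_n)\leq I_2(v_n)+o(1),\qquad N_1(f_n;\hat v_n)\leq C.
\]
Extend $s_n=\hat v_n-g_n$ by zero outside $Q$. Let $S_n$ be the union of the sets $K_c(1)$ belonging to the wiring. By~\eqref{eq:almost} and lemma~\ref{lemma:atoms}, $\int_{S_n}\abs{\nabla s_n}^2\leq Cn^{-d}$. Integrating along fibres gives $\int_{S_n}s_n^2\leq Cn^{-d}$.

Now work in the coordinates $(Y,x_2)$. Apply Poincar\'e's inequality in each cube of side $n^{-d}$ centred at a point $c\in J$. The cross-section of $K_c(1)$ fills a fraction $(2/n)^{d-1}$ of this cube. So on any compact subset $F$ of the region, for large $n$,
\[
\int_F s_n^2\leq Cn^{d-1}\Bigl(\int_{S_n}s_n^2+n^{-2d}\int\abs{\nabla s_n}^2\Bigr)\to0 .
\]
Every weak limit of $\hat v_n$ therefore equals $g$ in the region and has boundary values~$g$. Its energy is at least $I_1(g)$, and (1) follows by lower semicontinuity.

(2) Since $\nabla f_n=0$ almost everywhere in $\{\nabla g_n\neq0\}$, estimate~\eqref{eq:almost} gives
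\[
N_1(nf_n;g_n)\leq n^{p-2}\norm{\nabla u^1_{f_n}-\nabla f_n}_p^{p-2}\norm{\nabla g_n}_p^2\to0 .
\]
By lemma~\ref{lemma:mono}(1) in the first medium, $\Gamma(nf_n,g_n)\leq I_1(g)+o(1)$. By lemma~\ref{lemma:mono}(2) in the second medium there is $v_n\in g_n+W_0^{1,p}$ with
\[
I_2(v_n)\leq I_1(g)+o(1),\qquad N_2(f_n;v_n)=n^{2-p}N_2(nf_n;v_n)\leq Cn^{2-p}.
\]
This sequence is optimal by~(1). The mean of two optimal sequences is admissible. So by (1) and Clarkson's inequality their difference tends to zero.

(3) The functionals $I_j$ and $N_2(f_n;\cdot\,)$ all satisfy
\[
I(v\wedge v')+I(v\vee v')=I(v)+I(v').
\]
Hence both new sequences are admissible, and the sum of their energies tends to $I_1(g\wedge g')+I_1(g\vee g')$. By~(1) each is optimal. If $g_n\leq g_n'$, then $v_n-v_n\wedge v_n'\to0$ by~(2).

(4) Write $f_n=f_n'+f_n''$, where $f_n'$ belongs to the second wiring. The two terms have disjoint supports, so $E(f_n'\pm f_n'')\leq I_1(f_n')+I_1(f_n'')$. By~\eqref{eq:almost}, $\Gamma(f_n',f_n'')-E(f_n'')\to0$. Lemma~\ref{lemma:mono}(3) in the second medium and H\"older's inequality now give
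\[
N_2(f_n';v_n)\leq CN_2(f_n;v_n)+o(1)\norm{\nabla v_n}_p^2\to0.\qedhere
\]
\end{proof}

\section{Interior determination}\label{sec:interior}

\subsection{Matching the points}

Fix a fibration $Y$. Choose uniformly Lipschitz maps $\pi_n$ of $\R^{d-1}$ as follows. The map $\pi_n$ sends the cross-section of $K_c(3)$ to the point $c$, maps the cross-section of $K_c(4)$ into itself, and is the identity outside these larger cross-sections. Let $P_n$ be the map $(Y,x_2)\mapsto(\pi_n(Y),x_2)$, written in the original coordinates. If $g$ is Lipschitz near $\ol Q$, then $g\circ P_n\to g$ in $W^{1,p}(Q)$, because the tubes have vanishing volume.

For every Lipschitz $h$, the sequence $h\circ Y\circ P_n$ is a datum for the full wiring $(Y,\R^{d-1})$. Let $\hat Y_n$ be the vector of optimal sequences for the $d-1$ coordinate functions $h$. Along a subsequence, $\hat Y_n$ converges weakly and almost everywhere to a map
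\[
\hat Y\in Y+W_0^{1,p}(Q;\R^{d-1}).
\]
We call $h$ a \emph{lattice function} if it is built from affine functions of single coordinates by finitely many maxima and minima. An affine function of an optimal sequence is optimal for the same affine function of the datum. So lemma~\ref{lemma:opt}(3) shows that
\begin{equation}\label{eq:lattice}
h(\hat Y_n)\text{ is optimal for }h\circ Y\circ P_n\text{ whenever $h$ is a lattice function.}
\end{equation}
By lemma~\ref{lemma:opt}(4) this remains true for the wiring $(Y,J)$ if $h$ is constant outside~$J$.

We choose one subsequence for the $d$ fibrations by lines parallel to the coordinate axes. For any other fibration we pass to a further subsequence.

\begin{lemma}\label{lemma:points}
There is a map $U\in x+W_0^{1,p}(Q;\R^d)$ with values in $\ol Q$ such that, for every fibration $Y$, we have $\hat Y=Y\circ U$ almost everywhere.
\end{lemma}

\begin{proof}
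Let $Y$ and $Y'$ be fibrations. We claim that for almost every $x$ the fibres $Y^{-1}(\hat Y(x))$ and $(Y')^{-1}(\hat Y'(x))$ meet in $\ol Q$.

Suppose the cubes $J$ and $J'$ are such that $(Y,J)$ and $(Y',J')$ together form a wiring. Let $h=(s-\abs{\,\cdot-c}_\infty)^+$, where $c$ is the centre and $2s$ the side of $J$. Define $h'$ in the same way from $J'$. Both $h\circ Y\circ P_n$ and $h'\circ Y'\circ P_n'$ are data for the joint wiring. So are their maximum and their minimum, and the minimum is zero for large $n$.

Let $v_n$ and $v_n'$ be optimal for the joint wiring. By lemma~\ref{lemma:opt}(3), $v_n\wedge v_n'\to0$. By lemma~\ref{lemma:opt}(4), $v_n$ is also optimal for $(Y,J)$. Hence $v_n-h(\hat Y_n)\to0$, and likewise $v_n'-h'(\hat Y_n')\to0$. It follows that $h(\hat Y)\wedge h'(\hat Y')=0$. In other words, the set where $\hat Y\in J$ and $\hat Y'\in J'$ has measure zero. If two fibres do not meet in $\ol Q$, then the corresponding values lie in such a pair of cubes with rational vertices. This proves the claim.

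The coordinate fibrations thus assign to almost every $x$ lines $\ell_1,\dots,\ell_d$, with $\ell_i$ parallel to $e_i$, any two of which meet in $\ol Q$. The $k$th coordinate is constant on $\ell_i$ for $i\neq k$. Its value does not depend on $i$, because the lines meet. Call it $U_k(x)$. Then $U_k\in x_k+W_0^{1,p}$. All the lines pass through $U(x)$, and so $U(x)\in\ol Q$.

Now let $Y=(\psi,x'')$. The fibre over $\hat Y(x)$ lies in a plane where $x''$ is constant. It meets $\ell_1$, so the plane contains $U(x)$. It also meets $\ell_3$, whose only point in this plane is $U(x)$. Hence $Y(U(x))=\hat Y(x)$.
\end{proof}

\subsection{Matching the solutions}

If $u$ is a solution for $\sigma_1$ near $\ol Q$, we write $\tilde u$ for the solution for $\sigma_2$ in $Q$ with the same boundary values.

\begin{lemma}\label{lemma:match}
Suppose $Y=(\psi,x'')$ is a fibration and $J$ is an open cube. Suppose $u=\psi$ at all points of $Y^{-1}(3J)$ in some neighbourhood of $\ol Q$. Then $\tilde u=u\circ U$ almost everywhere in the set where $Y\circ U\in J$.
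\end{lemma}

\begin{proof}
Let $J$ have centre $c$ and side $2s$. Let $m$ exceed $\abs{u}$ near $\ol Q$ and $\abs{y_1}$ for $y\in3J$. Define the lattice function
\[
h(y)=m\wedge\Bigl(y_1\vee\bigl(-m+\tfrac{2m}{s}(\abs{y-c}_\infty-s)\bigr)\Bigr).
\]
It equals $y_1$ in $J$, is at least $y_1$ in $2J$, and equals $m$ outside $2J$. Thus $u\leq h\circ Y$ near $\ol Q$. Both $u\circ P_n$ and $h\circ Y\circ P_n$ are data for $(Y,2J)$.

Let $v_n$ be optimal for $u\circ P_n$. Every weak limit of $v_n$ has the boundary values of $u$, and its energy $I_2$ is at most $I_1(u)=E(u)$. So it is $\tilde u$. By~\eqref{eq:lattice} and lemma~\ref{lemma:opt}(3) we get $\tilde u\leq h(\hat Y)$. By lemma~\ref{lemma:points}, $\tilde u\leq\psi\circ U=u\circ U$ where $Y\circ U\in J$. Reversing the signs of $u$ and $y_1$ gives the opposite inequality.
\end{proof}

We next produce enough solutions to which this lemma applies. Let $\xi,\xi^\perp$ be an orthonormal basis of the plane spanned by $e_1$ and $e_3$, with $\xi_1\geq1/\sqrt2$. Near the $x_2$ axis define
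\[
H(x)=\arctan\frac{\xi\cdot x}{1+\xi^\perp\cdot x}.
\]
This is a polar angle. It is harmonic, and $\abs{\nabla H}$ is constant along the flow of $\nabla H$, so it is $p$-harmonic. We have
\begin{equation}\label{eq:jet}
\nabla H(0)=\xi,\qquad D^2H(0)=-\xi\otimes\xi^\perp-\xi^\perp\otimes\xi .
\end{equation}

\begin{lemma}\label{lemma:test}
There is $\rho>0$ with the following property. For every $y\in\ol Q$ and all small $r>0$ there is a solution $u_r$ for $\sigma_1$ near $\ol Q$ such that
\begin{enumerate}
\item $H_r:=r^{-1}u_r(y+r\,\cdot\,)\to H$ in $C^1(\ol{B(0,\rho)})$ as $r\to0$, and
\item $\tilde u_r=u_r\circ U$ almost everywhere in $U^{-1}(B(y,\rho r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_t=\{x_1^2+\abs{x''}^2<t^2\}$, where $t>0$ is a small constant, and let $\ol Q\subset\{\abs{x_2}<l\}$. Solve the Dirichlet problem for $\sigma_1$ in $(y+rZ_t)\cap\{\abs{x_2}<l+2\}$ with boundary values $rH((x-y)/r)$.

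Rescale by $r$ about any points of the axis with $\abs{x_2}\leq l+1$, and let $r\to0$. Every subsequential limit is a bounded, uniformly continuous $p$-harmonic function in $Z_t$ with boundary values $H$. The supremum of its translates along the axis is a continuous subsolution independent of $x_2$. By comparison in the cross-section, this supremum is at most $H$. In the same way the infimum is at least $H$. So the limit is $H$.

Therefore, on the closure $F$ of $(y+rZ_{t/2})\cap\{\abs{x_2}<l+1\}$, the solution differs from $rH((x-y)/r)$ by $o(r)$ and the gradients differ by $o(1)$. Theorem~\ref{thm:runge} gives a solution $u_r$ with the same properties near a ball containing $F$ and~$\ol Q$.

Let $\chi$ be smooth, supported in $F$, and equal to one in $(y+rZ_{t/4})\cap\{\abs{x_2}<l\}$, with $\abs{\nabla\chi}\leq C/(tr)$. Put
\[
\psi=\xi\cdot(x-y)+\chi\bigl(u_r-\xi\cdot(x-y)\bigr).
\]
For small $r$ we have $\abs{\psi-\xi\cdot(x-y)}\leq Ct^2r$ and $\abs{\nabla\psi-\xi}\leq Ct$. If $t$ is small, then $Y=(\psi,x'')$ is a fibration. Let $J$ be the cube with centre $Y(y)$ and side $ctr$. If $c$ and $t$ are small, then $Y^{-1}(3J)\subset y+rZ_{t/4}$. Also $Y^{-1}(J)\supset B(y,ctr/4)$. Lemma~\ref{lemma:match} now gives~(2).
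\end{proof}

The lemma also holds with the coordinates permuted. We now show that $U$ is conformal, by the mechanism known from harmonic morphisms~\cite{Fuglede}. The rows of the matrix $DU$ are the gradients $\nabla U_k$.

\begin{lemma}\label{lemma:conf}
There is a function $\lambda\geq0$ such that $DU\,DU^{T}=\lambda^2I$ almost everywhere.
\end{lemma}

\begin{proof}
Almost every $x_0$ is a Lebesgue point of $\sigma_2$ at which
\[
V_r(z)=r^{-1}\bigl(U(x_0+rz)-U(x_0)\bigr)\to Mz\quad\text{in }W^{1,p}(B(0,1)),
\]
where $M=DU(x_0)$~\cite[section 6.1]{EG}. Apply lemma~\ref{lemma:test} with $y=U(x_0)$. Let $\chi\in C_c^\infty(B(0,\rho))$ equal one near the origin. Let $\eta$ be smooth and supported so close to the origin that $\chi(Mz)=1$ near its support. Testing the rescaled equation for $\tilde u_r$ with $\eta\,\chi(V_r)$ gives
\[
\int\sigma_2(x_0+rz)\,a\bigl(DV_r^T\nabla H_r(V_r)\bigr)\cdot\nabla\bigl(\eta\,\chi(V_r)\bigr)\der z=0 ,
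\]
where the integrand vanishes unless $V_r$ is in the support of $\chi$. Letting $r\to0$, we see that $z\mapsto H(Mz)$ is $p$-harmonic near the origin.

Put $G=MM^T$. If $M^T\xi\neq0$, then by~\eqref{eq:jet} the $p$-Laplace equation at the origin reads
\[
(p-1)(\xi\cdot G\xi)(\xi\cdot G\xi^\perp)=0.
\]
Hence $\xi\cdot G\xi^\perp=0$, and this is also true if $M^T\xi=0$. The choice $\xi=e_1$ gives $G_{13}=0$. The choice $\xi=(e_1+e_3)/\sqrt2$ gives $G_{11}=G_{33}$. Permuting the coordinates completes the proof.
\end{proof}

\subsection{Recovering the conductivity}

The last step is a weighted version of the trace argument that Lin and Lin~\cite{LL} use for smooth diffeomorphisms. The weight is needed because we do not know that $U$ is injective.

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $u=u_r$ be a solution from lemma~\ref{lemma:test}, with $r$ so small that $u$ has no critical points in $O=B(y,\rho r)$. Let $\chi\in C_c^\infty(O)$ and $\eta\in C^\infty(\R^d)$. The functions $\eta\,\chi(U)$ and $\eta\chi$ have the same boundary values. Since the Dirichlet to Neumann maps agree,
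\[
\int\sigma_2\,a(\nabla\tilde u)\cdot\nabla\bigl(\eta\,\chi(U)\bigr)=\int\sigma_1\,a(\nabla u)\cdot\nabla(\eta\chi).
\]
Almost everywhere in $U^{-1}(O)$ we have $a(\nabla\tilde u)=\lambda^{p-2}DU^Ta(\nabla u(U))$, by lemmas~\ref{lemma:test} and~\ref{lemma:conf}. Define
\[
\omega=\frac{\sigma_2\,\lambda^{p-d}}{\sigma_1\circ U}\ \text{ where }\lambda>0,\qquad\omega=0\ \text{ where }\lambda=0.
\]
Let $\beta=\chi\sigma_1a(\nabla u)$, so that $\dive\beta=\sigma_1a(\nabla u)\cdot\nabla\chi$. The identity becomes
\begin{equation}\label{eq:master}
\int\omega\lambda^{d-2}\,DU^T\beta(U)\cdot\nabla\eta+\int\omega\lambda^d\,\eta\,(\dive\beta)(U)=\int\dive(\eta\beta).
\end{equation}
This is linear in $\beta$. Near each point of $\ol Q$ there are $d$ such solutions $u$ whose gradients are close to $e_1,\dots,e_d$. By a partition of unity, \eqref{eq:master} holds for every smooth vector field $\beta$.

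Take $\eta=1$. Every smooth function is a divergence, so
\begin{equation}\label{eq:push}
\int\omega\lambda^d\,\phi(U)=\int\phi
\end{equation}
for smooth $\phi$, and hence for bounded Borel $\phi$. Next take $\eta=x_k$ and $\beta=e_k$, and sum over $k$. This gives
\begin{equation}\label{eq:trace}
\int\omega\lambda^{d-2}\tr DU=d\abs{Q}.
\end{equation}

Up to a null set, $\{\lambda>0\}$ is a countable union of compact sets on each of which $U$ is Lipschitz and injective~\cite[3.1.8 and 3.2.2]{Federer}. Let $F$ be a compact subset of one of them. Apply~\eqref{eq:push} to the characteristic function of $U(F)$ and use the area formula:
\[
\int_F\omega\lambda^d\leq\abs{U(F)}=\int_F\lambda^d .
\]
Therefore $\omega\leq1$ almost everywhere.

We have $\tr DU\leq d\lambda$, with equality only if $DU=\lambda I$. By~\eqref{eq:trace}, H\"older's inequality and~\eqref{eq:push} with $\phi=1$,
\[
\abs{Q}\leq\int\omega\lambda^{d-1}\leq\Bigl(\int\omega\lambda^d\Bigr)^{1-1/d}\Bigl(\int\omega\Bigr)^{1/d}\leq\abs{Q}.
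\]
So equality holds throughout. The last equality gives $\omega=1$ almost everywhere. The second shows that $\lambda$ is constant, and then $\lambda=1$ by~\eqref{eq:push}. The first gives $DU=I$. Since $U-x\in W_0^{1,p}$, the map $U$ is the identity. The equation $\omega=1$ now says that $\sigma_2=\sigma_1$ almost everywhere.
\end{proof}

\section{Other cases}

The proof does not cover $1<p\leq2$. When $p=2$ we have $\Gamma(f,g)=E(g)$, so the indicator function does not see the region of high energy at all. When $p<2$, the drift in lemma~\ref{lemma:lin} and Clarkson's inequality are both reversed, and the region of high energy acts as an insulator.

Smoothness of $\sigma_1$ is essential to our argument through theorem~\ref{thm:wolff}. We do not know whether two conductivities that are both merely measurable can have the same Dirichlet to Neumann map when $p\neq2$ and $d\geq3$.

\end{document}
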